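# Proof-Relevant Interpolation with Arbitrary Cuts for Inductive and Coinductive Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof-relevant interpolant of a proof of $A\to B$ is a factorisation of that proof through a type in the common vocabulary of $A$ and $B$. Known constructions require a normal proof or restrict its cuts. We study the problem without such restrictions in μLJ, the λ-calculus with positive inductive and coinductive types.

We prove a proof-relevant version of Pitts' uniform interpolation theorem. Suppose that $B$ satisfies a polarity condition on its fixed points, as every type of Gödel's System T does. Then all proofs of $B$ from hypotheses avoiding a given set of atoms factor, up to observational equivalence, through a single term whose domain avoids these atoms. The proofs may contain arbitrary cuts and (co)recursion, and they are never normalised.

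The interpolant uses an inductive type that is positive but not strictly positive. This is necessary: proof-relevant interpolation fails for System T, even when all strictly positive types are added. The polarity condition cannot be dropped either: μLJ has Craig interpolation but not proof-relevant interpolation.

**Keywords.** Interpolation, Uniform interpolation, Lambda-calculus, Fixed points, System T

## 1 Introduction

Craig's theorem splits a provable implication $A\to B$ at a formula built from the atoms that $A$ and $B$ share. Through the Curry–Howard correspondence, it raises a question about programs. Suppose that $t:A\to B$ connects two modules, each with abstract types of its own. Can $t$ be divided into two programs that communicate through an interface mentioning none of these types, and whose composite behaves like $t$?

**From normal proofs to proofs with cuts.** Čubrić [5] showed that the answer is yes in the simply typed λ-calculus, refining the method of Maehara and Prawitz [12, 18]. Saurin [20] did the same for sequent calculi. Both argue by induction on a normal proof.

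Osorio-Valencia and Saurin [15] go further in two directions. They allow cuts whose vocabulary can be distributed between the two sides. They also allow recursion, in the form of circular proofs of linear logic that have a trace manifold. As they observe, the two issues are linked: a finite recursive proof need not have a finite cut-free form, so its cuts cannot be removed in advance. They name the extension of Čubrić's theorem to non-normal λ-terms as a main task left open.

**The cuts that remain.** The condition of [15] excludes any cut formula that contains both an atom private to $A$ and an atom private to $B$. Such cuts are common in programs. Every recursion whose state holds data from both modules contains one.

We treat these proofs in μLJ, intuitionistic logic with least and greatest fixed points, which contains System T and the usual data types. For provability, μLJ has uniform interpolation (Theorem 6). The difficulty therefore lies entirely in preserving the proof.

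**Interpolating by simulation.** We do not distribute the inferences of $t$ between the two sides. One side runs all of $t$, using *codes* in place of the values that it may not mention. The other side is an evaluator for codes and does not depend on $t$. Cuts need no special treatment, and the interpolant is uniform.

**Related works.** To our knowledge, no proof-relevant interpolation theorem allowing both recursion and unrestricted cuts was known, and the counterexamples below are new.

- **(i) Proof-relevant interpolation.** Besides [5, 15, 20], Matthes [13] treats generalised eliminations, and Lennon-Bertrand and Saurin [10] reprove and formalise Čubrić's theorem. This line of work recovers the original proof by reduction. We use the coarser observational equivalence, and our logic is not linear, so our positive theorem does not subsume those results. The coarser equivalence makes our negative theorems stronger.
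- **(ii) Eliminating propositional quantifiers.** We use the theorems of Pitts [17] and Ruitenburg [19] as black boxes; see also [8]. For programs, Pistone and Tranchini [16] eliminate quantifiers from types of particular shapes by Yoneda isomorphisms. Atkey [2] does so for the type of higher-order abstract syntax. We obtain factorisations rather than isomorphisms, but for all simple types and with parameters.
- **(iii) Techniques.** The maps between codes and values adapt reification and reflection from normalisation by evaluation [3]. Their correctness is proved by a Kripke logical relation. Section 5 ends with a diagonal argument in the tradition of the hierarchy theorems for arithmetic with fixed points [4, 11].

**Contributions and organisation of the paper.** Section 2 gives the background. Section 3 proves proof-relevant uniform interpolation with arbitrary cuts (Theorem 13). In particular, every term of System T can be interpolated in μLJ without being normalised.

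Section 4 shows that this cannot be done within System T or with strictly positive types (Theorem 18). It also shows that simply typed interpolants of non-normal terms must sometimes be non-elementary in size. Section 5 shows that μLJ itself lacks proof-relevant interpolation, already with one type of well-founded trees on each side (Theorem 23). Section 6 concludes. Two case analyses are carried out in Appendix A.

## 2 Background

### 2.1 Intuitionistic logic with least and greatest fixed points

**Definition 1 (Types).** The types of μLJ are
$$A::=X\mid 0\mid 1\mid A\times A\mid A+A\mid A\to A\mid \mu X.A\mid \nu X.A,$$
where $X$ occurs only positively in the body of $\mu X$ or $\nu X$. Free type variables are called *atoms*, and $\mathrm{Voc}(A)$ is the set of atoms of $A$.

A type is *strictly positive* if no bound variable occurs in the domain of an arrow lying in the scope of its binder. It is *simple* if it has no fixed points, and *implicational* if it is built from atoms by $\to$ alone.

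We write $\mathsf N=\mu X.1+X$ and $2=1+1$, with $\mathsf{true}=\iota_1()$ and $\mathsf{false}=\iota_2()$.

**Definition 2 (Terms).** Terms carry no type annotations. Abstraction, application, $()$, pairs, projections $\pi_i$, injections $\iota_i$, $\mathsf{case}$ and $\mathsf{abort}$ have their usual typing and β-rules. Fixed points have Mendler's rules [14], in which $X$ is not free in $\Delta$ or $M$:
$$\frac{\Delta\vdash t:F[\mu X.F/X]}{\Delta\vdash \mathsf{in}\,t:\mu X.F}\qquad
\frac{\Delta,f:X\to M,x:F\vdash s:M\qquad\Delta\vdash t:\mu X.F}{\Delta\vdash\mathsf{it}(fx.s;t):M}$$
$$\frac{\Delta\vdash t:\nu X.F}{\Delta\vdash \mathsf{out}\,t:F[\nu X.F/X]}\qquad
\frac{\Delta,f:M\to X,x:M\vdash s:F\qquad\Delta\vdash t:M}{\Delta\vdash\mathsf{co}(fx.s;t):\nu X.F}$$
Their reductions are
$$\mathsf{it}(fx.s;\mathsf{in}\,a)\to s[\lambda y.\mathsf{it}(fx.s;y)/f,\ a/x],\qquad
\mathsf{out}\,\mathsf{co}(fx.s;a)\to s[\lambda y.\mathsf{co}(fx.s;y)/f,\ a/x].$$

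The variable $f$ plays the part of a back-edge in a circular proof. Reduction is orthogonal, hence confluent on all terms. It preserves types and is strongly normalising on typed terms [1, 14]. **The sign $=$ between terms means convertibility.**

The functorial action of a positive type is definable. So are the ordinary (co)iterators and the programs of System T. We write $A\vdash B$ when $A\to B$ has a closed term.

Let $\Lambda$ be the set of all untyped terms modulo conversion. A *valuation* $\xi$ assigns a binary relation on $\Lambda$ to each type variable. It extends to relations $[\![A]\!]_\xi$ as follows.

- $[\![0]\!]$ is empty, and $[\![1]\!]$ relates only $()$ to $()$.
- $[\![A\times B]\!]$ relates pairs with related components.
- $[\![A_1+A_2]\!]$ relates $\iota_ia'$ to $\iota_ia$ for $(a',a)\in[\![A_i]\!]$.
- $[\![A\to B]\!]$ relates terms that send related arguments to related results.
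- $[\![\mu X.F]\!]$ is the least $Q$ containing $(\mathsf{in}\,a',\mathsf{in}\,a)$ whenever $(a',a)\in[\![F]\!]_{X\mapsto Q}$.
- $[\![\nu X.F]\!]$ is the greatest $Q$ such that $(a',a)\in Q$ implies $(\mathsf{out}\,a',\mathsf{out}\,a)\in[\![F]\!]_{X\mapsto Q}$.

**Lemma 3 (Soundness).** *If $t:A$ is closed, then $(t,t)\in[\![A]\!]_\xi$ for every $\xi$. The same holds for the analogous interpretation by unary predicates, and when $\Lambda$ is enlarged by constants with their own reduction rules.*

*Proof.* Argue by induction on derivations, for open terms under related substitutions. Only two cases need comment. Let $h',h$ be the two instances of $\lambda y.\mathsf{it}(fx.s;y)$, and interpret $X$ by $Q=\{(a',a):(h'a',ha)\in[\![M]\!]\}$. The induction hypothesis for $s$ shows that $Q$ satisfies the closure condition for $\mu X.F$, so $Q\supseteq[\![\mu X.F]\!]$. For $\mathsf{co}$, take $Q=\{(h'a',ha):(a',a)\in[\![M]\!]\}$, and obtain $Q\subseteq[\![\nu X.F]\!]$ in the same way. ∎

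### 2.2 Proof-relevant and uniform interpolation

**Definition 4.** Closed terms $t',t:A$ are *observationally equivalent*, written $t'\simeq t$, if $k\,t'=k\,t$ for every substitution $\theta$ of atom-free types for atoms and every closed $k:A\theta\to2$.

A *proof-relevant interpolant* of a closed term $t:A\to B$ consists of a type $I$ and closed terms $u:A\to I$ and $v:I\to B$ such that
$$\mathrm{Voc}(I)\subseteq\mathrm{Voc}(A)\cap\mathrm{Voc}(B)\qquad\text{and}\qquad v\circ u\simeq t.$$

The relation $\simeq$ is an equivalence, contains conversion, and is compatible with composition.

**Lemma 5.** *If closed terms $t',t:A$ satisfy $(t',t)\in[\![A]\!]_\xi$ for all $\xi$, then $t'\simeq t$.*

*Proof.* Take $\xi(X)=[\![X\theta]\!]$, so that $(t',t)\in[\![A\theta]\!]$. Lemma 3 for $k$ gives $(k\,t',k\,t)\in[\![2]\!]$. This relation is contained in the identity. ∎

**Theorem 6 (Pitts [17], Ruitenburg [19]).** *For each type $C$ and finite set $R$ of atoms, one can compute simple types $\forall_RC$ and $\exists_RC$ with atoms in $\mathrm{Voc}(C)\setminus R$ such that, for every type $G$ with no atom in $R$,*
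$$G\vdash\forall_RC\iff G\vdash C,\qquad\qquad \exists_RC\vdash G\iff C\vdash G.$$

Pitts' theorem is the case of simple types. By Ruitenburg's theorem, the iterates $F^n(0)$ and $F^n(1)$ of a positive simple type are eventually stationary up to interprovability. Replace fixed points by these iterates, innermost first. This turns each type into an interprovable simple type, and each μLJ derivation into an intuitionistic one (see [8]). The general case follows.

Theorem 6 does not preserve proofs. For example, $(r\to r)\to r\to r$ has infinitely many inequivalent closed terms, whereas an atom-free simple type has finitely many.

## 3 Uniform interpolation with arbitrary cuts

Throughout this section we fix a finite set $R$ of atoms to eliminate and a type $B$. Three observations guide the construction.

1. A program that may not mention $R$ can still build codes that tell an evaluator how to compute values whose types mention $R$.
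2. To build the body of a function, the program may need to inspect values that depend on the argument. It therefore receives a *view*, which maps codes to observations. The code of a function then contains a map from views to codes. This is the source of non-strict positivity.
3. The evaluator must be total, also on meaningless codes, and a type need not have a default element. We attach to each value a *certificate* that its type is inhabited. Only provability matters for certificates, so Theorem 6 provides them.

### 3.1 Private types and tameness

The atoms in $R$ are *private*. A type is *private* if it has a free private variable, and *public* otherwise. When we pass under a binder $N=\sigma X.F$, with $\sigma\in\{\mu,\nu\}$, we declare $X$ private exactly if $N$ is private. This applies both inside types and in the left premises of $\mathsf{it}$ and $\mathsf{co}$.

All subformulas of a public type are public. We write $\bar M$ for the result of replacing each free private recursion variable of $M$ by its fixed-point type, innermost first.

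**Definition 7 (Tameness).** The type $B$ is *right-tame* for $R$ if its private μ-subformulas occur only positively and its private ν-subformulas occur only negatively. It is *left-tame* for $R$ if the same holds with the polarities exchanged.

Right-tameness says that a proof of $B$ is neither handed a private inductive value nor asked for a private coinductive one. A type whose fixed points are all atom-free is tame on both sides. Nothing is assumed about the other types that appear in a proof.

A *part* of $B$ is a subformula occurrence that does not lie strictly inside a public one. Let
$$\Sigma=\{\bar G: G\text{ is a part of }B\}.$$
This finite set contains $B$. It also contains the immediate components, or the unfolding, of each of its private members. The letter $P$ ranges over the public members of $\Sigma$. For $S\subseteq\Sigma$, let $\Pi S$ be the product of the types in $S$, and let $Z^S$ be the $S$-indexed power of $Z$.

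### 3.2 Codes, views and certificates

Each private type in $\Sigma$ contributes *operations* according to its main connective:

- a product contributes pairing $\mathtt{Pair}$ and the projections $\mathtt{Proj}_i$;
- a sum contributes the injections $\mathtt{Inj}_i$ and their partial inverses $\mathtt{Un}_i$;
- an arrow contributes application $\mathtt{App}$;
- a μ-type contributes $\mathtt{In}$, and a ν-type contributes $\mathtt{Out}$.

An operation $\omega$ has argument types $C_1,\dots,C_k\in\Sigma$, with $k=k(\omega)$, and a result type $C\in\Sigma$. It is computed by an evident closed term of type $C_1\to\dots\to C_k\to1+C$.

**Definition 8 (Certificates, views, codes).** For any type $M$, put
$$K_M(Z)=\sum_{S\subseteq\Sigma}Z^S\times\forall_R(\Pi S\to\bar M),$$
$$E(Z)=\prod_P(Z\to1+P)\ \times\prod_{S\subseteq\Sigma}(Z^S\to1+\exists_R\Pi S),$$
$$U=\mu Z.\ \mathsf N+\sum_PP+\sum_\omega Z^{k(\omega)}+\sum_{C\to D\in\Sigma\text{ private}}K_{C\to D}(Z)\times(\mathsf N\to E(Z)\to Z).$$
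The constructors of $U$ are written $\mathtt{Var}$, $\mathtt{Const}_P$, $\omega$ and $\mathtt{Lam}_{C\to D}$. We abbreviate $K_M=K_M(U)$ and $E=E(U)$.

The fresh variable $Z$ is positive in $K_M(Z)$ and negative in $E(Z)$, so $U$ is a type. The atoms of $U$ and $E$ lie in $\mathrm{Voc}(B)\setminus R$.

Let $V=1+\sum_{C\in\Sigma}C$. Write $\langle C,a\rangle$ for $a$ placed in the summand $C$, and write $\bot$ for $\iota_1()$ in any type of the form $1+A$.

Given $h:Z\to V$, a tuple $(c_C)_{C\in S}$ *succeeds* if each $h\,c_C$ has the form $\langle C,a_C\rangle$. Success is tested by case analysis, and yields an element of $\Pi S$. We define two terms, uniformly in $Z$.

- $\mathsf{view}\,h:E(Z)$. Its $P$-component sends $c$ to $\iota_2a$ if $h\,c=\langle P,a\rangle$. Its $S$-component sends a successful tuple to a right injection, using a fixed proof of $\Pi S\vdash\exists_R\Pi S$. In all other cases the result is $\bot$.
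- $\mathsf{cash}_C\,h:K_C(Z)\to1+C$, for $C\in\Sigma$. If the tuple in the certificate succeeds, it returns a right injection, using a fixed proof of $\forall_R(\Pi S\to C)\vdash\Pi S\to C$. Otherwise it returns $\bot$.

We now define $\mathsf{ev}:U\to\mathsf{List}(V)\to V$, where $\mathsf{List}(V)=\mu X.1+V\times X$. Write
$$h_\rho=\lambda c.\,\mathsf{ev}\,c\,\rho,\qquad e_\rho=\mathsf{view}\,h_\rho.$$

1. $\mathsf{ev}\,(\mathtt{Var}\,i)\,\rho$ is entry number $i$ of $\rho$, counting from $0$. It is $\bot$ if there is no such entry.
2. $\mathsf{ev}\,(\mathtt{Const}_P\,a)\,\rho=\langle P,a\rangle$.
3. $\mathsf{ev}\,(\omega(c_1,\dots,c_k))\,\rho=\langle C,b\rangle$ if $\mathsf{ev}\,c_i\,\rho=\langle C_i,a_i\rangle$ for all $i$ and $\omega$ returns $b$ on these arguments. Otherwise it is $\bot$.
4. $\mathsf{ev}\,(\mathtt{Lam}_{C\to D}(\kappa,g))\,\rho=\langle C\to D,\lambda x.b\rangle$ if $\mathsf{cash}_{C\to D}\,h_\rho\,\kappa=\iota_2d$. Otherwise it is $\bot$. The body $b$ appends $\langle C,x\rangle$ to $\rho$, obtaining $\rho'$, and computes
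$$\mathsf{ev}\,(g\,(\mathsf{length}\,\rho)\,e_{\rho'})\,\rho'.$$
It returns $y$ if the outcome is $\langle D,y\rangle$, and $d\,x$ otherwise.

Every recursive call, including those in $h_\rho$ and $e_{\rho'}$, has an argument of the abstract type $Z$. The clauses therefore form a single use of $\mathsf{it}$, and they hold as conversions.

A *world* is a finite list $\rho$ of untyped terms. We write $\rho\le\rho'$ if $\rho$ is a prefix of $\rho'$.

**Definition 9 (Denotation and validity).** Fix a valuation. For $C\in\Sigma$, a term $c$ *denotes $a:C$ at $\rho$* if for every $\rho'\ge\rho$ there is an $a'$ such that
$$\mathsf{ev}\,c\,\rho'=\langle C,a'\rangle\qquad\text{and}\qquad(a',a)\in[\![C]\!].$$
A certificate is *valid at $\rho$* if it has the form $\iota_S((c_C)_{C\in S},z)$ and its tuple succeeds under $h_{\rho'}$ for every $\rho'\ge\rho$.

Validity places no condition on $z$. This component only serves to type defaults, which correct runs never use.

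### 3.3 Simulating a proof in the public vocabulary

A family of relations $(Q_\rho)$ indexed by worlds is *monotone* if $\rho\le\rho'$ implies $Q_\rho\subseteq Q_{\rho'}$. From now on, valuations assign monotone families to private recursion variables. They assign relations to all other variables, including the atoms in $R$.

**Definition 10 (Simulation).** For every type $M$, put
$$M^*=1+K_M\times M^\circ .$$
Write $z\lhd_\rho a:M$ if $z=\iota_2(\kappa,y)$, where $\kappa$ is valid at $\rho$ and $y\lhd^\circ_\rho a:M$. We call $y$ the *payload* of $z$.

If $M$ is public, then $M^\circ=M$, and $y\lhd^\circ_\rho a$ means $(y,a)\in[\![M]\!]$. If $M$ is private, the two notions are given by the following table.

| $M$ | $M^\circ$ | $y\lhd^\circ_\rho a:M$ |
|---|---|---|
| $r\in R$ | $U$ | $y$ denotes $a:r$ at $\rho$ (never, if $r\notin\Sigma$) |
| $X$ | $X$ | $(y,a)\in\xi(X)_\rho$ |
| $C_1\times C_2$ | $C_1^*\times C_2^*$ | $y=(z_1,z_2)$, $a=(a_1,a_2)$, and $z_i\lhd_\rho a_i:C_i$ for $i=1,2$ |
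| $C_1+C_2$ | $C_1^*+C_2^*$ | $y=\iota_iz$, $a=\iota_ib$, and $z\lhd_\rho b:C_i$ for some $i$ |
| $C\to D$ | $E\to C^*\to D^*$ | $y\,e_{\rho'}\,z\lhd_{\rho'}a\,b:D$ whenever $\rho'\ge\rho$ and $z\lhd_{\rho'}b:C$ |
| $\sigma X.F$ | $\sigma X.F^*$ | $(y,a)\in Q_\rho$, with $Q$ as below |

For $\mu X.F$, take the least monotone family $Q$ such that $z\lhd_\rho b:F$ under $X\mapsto Q$ implies $(\mathsf{in}\,z,\mathsf{in}\,b)\in Q_\rho$. For $\nu X.F$, take the greatest monotone family $Q$ such that $(y,a)\in Q_\rho$ implies $\mathsf{out}\,y\lhd_\rho\mathsf{out}\,a:F$ under $X\mapsto Q$.

The type $K_M$ is computed from $\bar M$, so it contains no private variable. Hence $X$ is positive in $F^*$, and no atom of $R$ occurs in $M^*$. Induction on types gives the following facts.

- The relations are monotone in the world.
- They are monotone in positive private recursion variables and antitone in negative ones. The families $Q$ above therefore exist.
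- For private $N=\sigma X.F$, we have $F[N/X]^*=F^*[N^\circ/X]$. The relation at $F[N/X]$ is the relation at $F$ with $X$ interpreted by the family of $N$.

The last point holds because substituting $N$ for $X$ in a type $G$ changes neither $\bar G$ nor whether $G$ is private.

**Lemma 11 (Translation).** *From any derivation of $x_1:M_1,\dots,x_n:M_n\vdash t:M$ one can compute a term*
$$e:E,\ x_1:M_1^*,\dots,x_n:M_n^*\vdash t^*:M^*$$
*such that, for every valuation and world $\rho$, if $z_i\lhd_\rho a_i:M_i$ for all $i$, then*
$$t^*[e_\rho/e,\vec z/\vec x]\ \lhd_\rho\ t[\vec a/\vec x]:M.$$

The proof is by induction on the derivation and is given in Appendix A.1. It does not use tameness, which enters only in the next lemma.

**Lemma 12 (Reification and reflection).**

1. *If $B$ is right-tame, there is a closed term ${\downarrow}:B^*\to U$ such that $z\lhd_\rho a:B$ implies that ${\downarrow}z$ denotes $a:B$ at $\rho$.*
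2. *If $B$ is left-tame, there is a closed term ${\uparrow}:E\to U\to B^*$ such that ${\uparrow}\,e_\rho\,c\lhd_\rho a:B$ whenever $c$ denotes $a:B$ at $\rho$.*

*Both implications hold for every valuation.*

The proof is by induction on the parts of $B$ and is given in Appendix A.2.

### 3.4 Proof-relevant uniform interpolation theorem

**Theorem 13 (Uniform interpolation with arbitrary cuts).** *Let $B$ be a type and $R$ a finite set of atoms.*

1. *Suppose that $B$ is right-tame for $R$. There are a type $I$ with $\mathrm{Voc}(I)\subseteq\mathrm{Voc}(B)\setminus R$ and a closed term $v:I\to B$ with the following property. For every type $G$ with no atom in $R$ and every closed $t:G\to B$, there is a closed $u:G\to I$ with $v\circ u\simeq t$.*
2. *Suppose that $B$ is left-tame for $R$. There are a type $I$ with $\mathrm{Voc}(I)\subseteq\mathrm{Voc}(B)\setminus R$ and a closed term $u:B\to I$ with the following property. For every type $G$ with no atom in $R$ and every closed $t:B\to G$, there is a closed $v:I\to G$ with $v\circ u\simeq t$.*

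*Proof.* For public $M$ we use two terms, also defined in Appendix A.1. The term $\mathsf{wrap}:M\to M^*$ attaches a certificate with $S=\emptyset$, which is valid at every world. The term $\mathsf{force}:M^*\to M\to M$ returns the payload of its first argument, or its second argument if the first is $\bot$.

(1) Let $I=\forall_RB\times(E\to U)$, and let $\varepsilon$ be the empty world. Define $v(z,g)$ to be $b$ if $\mathsf{ev}\,(g\,e_\varepsilon)\,\varepsilon=\langle B,b\rangle$. Otherwise it is the image of $z$ under a fixed proof of $\forall_RB\vdash B$.

Given $t$, Theorem 6 provides a closed $d:G\to\forall_RB$. Apply Lemma 11 to $x:G\vdash t\,x:B$, and put
$$u\,y=\bigl(d\,y,\ \lambda e.\,{\downarrow}\,(t\,x)^*[\mathsf{wrap}\,y/x]\bigr).$$
Let $(a',a)\in[\![G]\!]$. Then $\mathsf{wrap}\,a'\lhd_\varepsilon a:G$. By Lemmas 11 and 12, the second component of $u\,a'$, applied to $e_\varepsilon$, denotes $t\,a$ at $\varepsilon$. Hence $(v(u\,a'),t\,a)\in[\![B]\!]$. This holds for every valuation, so Lemma 5 gives $v\circ u\simeq t$.

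(2) Let $I=\exists_RB\times E$. Put $u\,y=(\eta\,y,\ e_{[\langle B,y\rangle]})$, where $\eta$ is a fixed proof of $B\vdash\exists_RB$.

Given $t$, Theorem 6 provides a closed $d:\exists_RB\to G$. Apply Lemma 11 to $x:B\vdash t\,x:G$, and put
$$v(z,e)=\mathsf{force}\ \bigl((t\,x)^*[{\uparrow}\,e\,(\mathtt{Var}\,0)/x]\bigr)\ (d\,z).$$
Let $(a',a)\in[\![B]\!]$. Then $\mathtt{Var}\,0$ denotes $a$ at the world $[\langle B,a'\rangle]$. By Lemmas 12 and 11, $(v(u\,a'),t\,a)\in[\![G]\!]$. Lemma 5 concludes. ∎

**Corollary 14 (Interpolation with arbitrary cuts).** *A closed μLJ term $t:A\to B$ has a proof-relevant interpolant in each of the following cases.*

1. *$B$ is right-tame for $\mathrm{Voc}(B)\setminus\mathrm{Voc}(A)$.*
2. *$A$ is left-tame for $\mathrm{Voc}(A)\setminus\mathrm{Voc}(B)$.*
3. *One of $A,B$ is built from atoms and atom-free types by $\times$, $+$, $\to$, $\mathsf{List}$ and $\mathsf{Stream}$, where $\mathsf{Stream}(C)=\nu X.C\times X$.*

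*Proof.* Cases 1 and 2 are instances of Theorem 13.

Let $C$ be a type as in case 3. Obtain $C'$ by replacing $\mathsf{List}(D)$ by $\mathsf N\times(\mathsf N\to1+D')$ and $\mathsf{Stream}(D)$ by $\mathsf N\to D'$ throughout. Then $C'$ has the same atoms as $C$ and is tame on both sides.

By induction on $C$, there are closed terms $i:C\to C'$ and $j:C'\to C$ such that $(a',a)\in[\![C]\!]$ implies $(j(i\,a'),a)\in[\![C]\!]$. A list is sent to its length and its entries, and a stream to its entries. The other connectives act by composition. Thus $j\circ i\simeq\mathrm{id}$.

If $C=B$, interpolate $i\circ t$ and compose with $j$. If $C=A$, interpolate $t\circ j$ and compose with $i$. ∎

**Remark 15.** The type $I$ and one of the two factors depend only on $B$ and $R$. The other factor is computed in one pass over the typing derivation of $t$, and no redex of $t$ is reduced. If $A$ and $B$ are implicational, Lemma 16 below shows that $v\circ u$ and $t$ are even βη-convertible.

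## 4 Strictly positive types do not suffice

The type $U$ is not strictly positive. We now show that some such type is unavoidable.

Let $\lambda^{\mathrm{sp}}$ be the explicitly typed λ-calculus with all strictly positive types and their ordinary (co)recursors. It contains System T, which we take with atoms, finite products and finite sums. Definition 4 applies to it unchanged. We use two standard facts: $\lambda^{\mathrm{sp}}$ is normalising, and it has a model in sets, sound for βη-conversion, in which atoms may denote arbitrary sets.

### 4.1 A lower bound on the order of interpolants

**Lemma 16.** *In μLJ and in $\lambda^{\mathrm{sp}}$, observationally equivalent closed terms of an implicational type are βη-convertible.*

*Proof.* Consider a normal term whose type and free variables are implicational. It is an abstraction, or a sequence of eliminations applied to a variable. In the second case, the type of the variable forces every elimination to be an application to an argument of implicational type. By induction, the term is a pure simply typed λ-term.

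By Statman's theorem [21], two closed pure terms that are not βη-convertible differ in the full type hierarchy over some finite set. Substitute the corresponding type $1+\dots+1$ for all atoms. Every element of the hierarchy is then definable by case analysis. Hence a closed test separates the two terms. ∎

Consider the simple types
$$A_0=p\times(p\to q)\times(p\to(p\to q)\to q),$$
$$B_0=r\to(r\to q\to q)\to(r\to(r\to q)\to q)\to q.$$
Define $t_n:A_0\to B_0$ by $t_n\,(x,\ell,\Diamond)\,y\,\tau\,\Box=Z_n\,x\,y$, where
$$Z_0\,x\,y=\tau\,y\,(\ell\,x),\qquad Z_{n+1}\,x\,y=\Diamond\,x\,\bigl(\lambda x'.\,\Box\,y\,(\lambda y'.\,Z_n\,x'\,y')\bigr).$$
This is an iteration at the type $p\to r\to q$, which mixes the two private vocabularies.

The *order* of a type is the greatest nesting depth of arrow domains in it.

**Lemma 17.** *Every proof-relevant interpolant of $t_n$ in $\lambda^{\mathrm{sp}}$ has order at least $n-1$.*

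*Proof.* Let $(I,u,v)$ be an interpolant. After currying, Lemma 16 shows that $v\circ u$ and $t_n$ have the same denotation in sets.

Let $P_0=\mathbb N$ and let $P_{k+1}$ be the power set of $P_k$, so that $P_k$ has cardinality $\beth_k$. Interpret $q$ by $\mathbb N$, and both $p$ and $r$ by the disjoint union of the $P_k$. On $P_0$, let $\ell$ be the identity, and let $\tau\,y\,m=1$ exactly when $y=m$. For $x,y\in P_{k+1}$, let
$$\Box\,y\,\varphi=1\iff\varphi(y')=1\text{ for some }y'\in y,$$
$$\Diamond\,x\,\psi=1\iff x=\{x'\in P_k:\psi(x')=1\}.$$
All other values are $0$.

By induction on $k$, for $x,y\in P_k$ we have $Z_k\,x\,y=1$ exactly when $x=y$. So $x\mapsto u(x,\ell,\Diamond)$ is injective on $P_n$, and $I$ has at least $\beth_n$ elements.

On the other hand, a strictly positive type of order $d$ over the atom $q=\mathbb N$ has at most $\beth_{d+1}$ elements. We prove this by induction on $d$. An element is determined by the finite or infinite tree obtained by unfolding it. The nodes have labels in a countable set. The children of a node are indexed by a finite set or by the domain of an arrow.

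By strict positivity, such a domain has no free recursion variable, and it has order less than $d$. Thus all nodes are finite sequences over a fixed set of size at most $\beth_d$, and there are at most $2^{\beth_d}=\beth_{d+1}$ trees. Applied to $I$, this gives $d+1\ge n$. ∎

### 4.2 Failure for System T and its extensions

**Theorem 18.**

1. *There is a term $t:\mathsf N\times A_0\to B_0$ of System T that has no proof-relevant interpolant in $\lambda^{\mathrm{sp}}$. Hence neither System T nor $\lambda^{\mathrm{sp}}$ has proof-relevant interpolation.*
2. *Let $2_k$ be a tower of $k$ twos. There are simply typable terms of type $A_0\to B_0$, with $O(k)$ symbols, all of whose simply typed proof-relevant interpolants have order at least $2_k-1$.*

*Proof.* (1) Define $t$ by iteration, so that $t(n,a)=t_n\,a$ for each numeral $n$. An interpolant $(I,u,v)$ of $t$ would give the interpolant $(I,\lambda a.u(n,a),v)$ of $t_n$, for every $n$. This contradicts Lemma 17.

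(2) Let $c_2$ be the Church numeral for two. The term $c_2\,c_2\cdots c_2$, with $k$ factors, is simply typable and reduces to the Church numeral for $2_k$. Use it to iterate the step from $Z_n$ to $Z_{n+1}$, and apply Lemma 17. ∎

By Theorem 13, all these terms factor in μLJ through one fixed type. Once well-founded trees are present, further set-theoretic type formers cannot restore interpolation.

**Proposition 19.** *Let $\mathcal L$ extend $\lambda^{\mathrm{sp}}$. Suppose that the set model extends to $\mathcal L$ for all interpretations of the atoms, with each atom-free type denoting a fixed set. Then $\mathcal L$ lacks proof-relevant interpolation for every equality that is sound in this model.*

*Proof.* Let $W(p)=\mu X.1+(p\to X)$, with constructors $\mathsf{leaf}$ and $\mathsf{node}$. Given $\mathsf{all}:(p\to2)\to2$ and $\mathsf{some}:(r\to2)\to2$, define $\mathsf{le}:W(p)\to W(r)\to2$ by
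$$\mathsf{le}\ \mathsf{leaf}\ b=\mathsf{true},\qquad\mathsf{le}\,(\mathsf{node}\,f)\,\mathsf{leaf}=\mathsf{false},$$
$$\mathsf{le}\,(\mathsf{node}\,f)\,(\mathsf{node}\,g)=\mathsf{all}\,(\lambda x.\,\mathsf{some}\,(\lambda y.\,\mathsf{le}\,(f x)\,(g y))).$$
This yields a closed term of type
$$W(p)\times((p\to2)\to2)\ \to\ \bigl(W(r)\times((r\to2)\to2)\to2\bigr).$$
An interpolating type $I$ would be atom-free, and so would denote a fixed set.

Interpret $p$ and $r$ by an infinite cardinal $\kappa\ge|I|$, and take the actual quantifiers for $\mathsf{all}$ and $\mathsf{some}$. Then $\mathsf{le}\,a\,b$ is true exactly when the ordinal rank of $a$ is at most that of $b$. So $u$ must separate trees of different ranks. There are $\kappa^+$ ranks, which is a contradiction. ∎

The proposition applies, for example, to Martin-Löf type theory with W-types and its usual set model, when atoms are type constants outside the universes.

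## 5 Failure of proof-relevant interpolation for μLJ

The calculus μLJ has no set model of this kind, so cardinality cannot show that tameness is needed. We use definability instead. We write a program that plays two strategies of a parity game against each other. An interpolant for it would define the winner of every game, whatever the number of priorities. No single type can do that.

### 5.1 The counterexample

Write $\neg C$ for $C\to q$. Let $T(p)=\mu X.\,q+(p\to X)$, with constructors $\mathsf{leaf}$ and $\mathsf{node}$, and put
$$D(p)=p\times\bigl(p\to\neg\neg(2\times(2\to p))\bigr)\times(\mathsf N\to T(p)),$$
$$A_1=q\times\mathsf N\times(p\to\mathsf N)\times D(p),\qquad B_1=D(r)\to q.$$
An element of $D(p)$ consists of an initial state, a way to move, and a well-founded tree for each priority. Define $t:A_1\to B_1$ by
$$t\,(o,k,\mathit{pr},(x_0,m,w))\,(y_0,m',w')=\mathsf{run}_k\,(x_0,y_0)\,(\lambda z.o).$$
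Here $\mathsf{run}_j:p\times r\to\neg\neg(p\times r)$ is defined by recursion on $j$:
$$\mathsf{run}_0\,(x,y)\,\varphi=m\,x\,\bigl(\lambda(b,g).\ m'\,y\,(\lambda(b',g').\ \varphi\,(g\,b',g'\,b))\bigr),$$
$$\mathsf{run}_{j+1}\,z\,\varphi=\begin{cases}\mathsf{loop}_1\,(w\,j)\,z&\text{if }j\text{ is odd},\\ \mathsf{loop}_2\,(w'\,j)\,z&\text{if }j\text{ is even}.\end{cases}$$
The function $\mathsf{loop}_i$ depends on $j$ and $\varphi$, and is defined by iteration on its tree:
$$\mathsf{loop}_i\,(\mathsf{leaf}\,c)\,z=c,$$
$$\mathsf{loop}_i\,(\mathsf{node}\,f)\,z=\mathsf{run}_j\,z\,\bigl(\lambda z'.\ \text{if }\mathit{pr}(\pi_1z')>j\text{ then }\varphi\,z'\text{ else }\mathsf{loop}_i\,(f(\pi_iz))\,z'\bigr).$$
All the types involved are strictly positive. The atom $q$ is an ordinary Craig interpolant of $A_1\vdash B_1$.

### 5.2 Types as parity games

Enlarge $\Lambda$ by inert constants $\top$ and $\oplus$, the latter written infix. Add also constants $\mathsf Y_l$, for $l\in\mathbb N$, with the rules
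$$\mathsf Y_l\,f\to f\,(\mathsf Y_{l+1}\,f).$$
Reduction remains orthogonal.

Let $\mathcal O$ be the set of terms convertible to some $C[\top]$, where $C::=[\,]\mid C\oplus s\mid s\oplus C$ and $s$ is any term. This set is recursively enumerable. It contains $\top$, and it contains $s\oplus s'$ whenever it contains $s$ or $s'$.

In the rest of this section, $[\![\cdot]\!]$ is the unary interpretation, with $q$ always interpreted by $\mathcal O$. The set $[\![\mathsf N]\!]$ consists of the numerals, and $[\![2]\!]$ of the two Booleans, which we also write as bits $0,1$.

A *game* $\mathcal G$ consists of a number $k$ and primitive recursive maps
$$\mathrm{start}:\mathbb N\to\mathbb N,\qquad\delta:\mathbb N\times2\times2\to\mathbb N,\qquad\mathrm{prio}:\mathbb N\to\{0,\dots,k-1\},$$
such that at each position $\delta$ depends on at most one of the two bits. Player Even supplies the first bit and player Odd the second. Even wins a play if the greatest priority occurring infinitely often is even.

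These games are determined [7]. Let $\mathrm{Win}(\mathcal G)$ be the set of $n$ such that Even wins from $\mathrm{start}(n)$.

**Lemma 20.** *Let $\mathrm{Voc}(I)\subseteq\{q\}$, and let $(c_n)$ be a primitive recursive sequence of terms. There is a game $\mathcal G$ with $\mathrm{Win}(\mathcal G)=\{n:c_n\notin[\![I]\!]\}$.*

*Proof.* Conversion and membership in $\mathcal O$ are recursively enumerable. Unfolding the definition of $[\![I]\!]$ therefore expresses $c_n\notin[\![I]\!]$ in first-order arithmetic with least and greatest fixed points, over primitive recursive atomic relations.

The truth of such a formula is decided by its evaluation game [7, 9]. This is a parity game with finitely many priorities, whose positions are subformulas together with numerical assignments.

To make it binary, first raise all priorities by $2$. Replace the choice of a number by a sequence of "continue or stop" choices. These have priority $1$ if Even chooses and $0$ if Odd chooses, so that a player who never stops loses. Finally, replace terminal positions by loops of the appropriate parity. ∎

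### 5.3 Strategies as realisers

Fix a game $\mathcal G$ and a number $n$. A *history* is a nonempty finite path from $\mathrm{start}(n)$, coded by a numeral. Let $h_0$ be the history of length one, and let $h\cdot(b,b')$ be the extension of $h$ by one move.

A *$j$-exit* of $h$ is a history that properly extends $h$, whose last position has priority at least $j$, and whose other new positions have priority less than $j$.

Write $h'\prec_jh$ if $h'$ properly extends $h$, all its new positions have priority at most $j$, and its last position has priority $j$. This relation is primitive recursive. Define
$$m_E\,h\,\psi=\psi\,(0,\lambda b'.\,h\cdot(0,b'))\oplus\psi\,(1,\lambda b'.\,h\cdot(1,b')),$$
$$m_O\,h\,\psi=\psi\,(0,\lambda b.\,h\cdot(b,0))\oplus\psi\,(1,\lambda b.\,h\cdot(b,1)),$$
$$\Phi\,j\,f\,h=\mathsf{node}\,(\lambda h'.\ \text{if }h'\prec_jh\text{ then }f\,h'\text{ else }\mathsf{leaf}\,\top).$$
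Let $w_E\,j$ be $\mathsf{node}(\mathsf Y_0(\Phi\,j))$ for odd $j$, and $\mathsf{leaf}\,\top$ for even $j$. Define $w_O$ in the same way with the parities exchanged. Let $\mathit{pr}$ return the last priority of a history. Put
$$a(\mathcal G,n)=(\top,k,\mathit{pr},(h_0,m_E,w_E)),\qquad b(\mathcal G,n)=(h_0,m_O,w_O).$$
All primitive recursive functions here are represented by typed terms.

**Lemma 21.** *If $n\in\mathrm{Win}(\mathcal G)$, then $a(\mathcal G,n)\in[\![A_1]\!]$ for some interpretation of $p$. Otherwise $b(\mathcal G,n)\in[\![D(r)]\!]$ for some interpretation of $r$.*

*Proof.* Let $\sigma$ be a winning strategy for Even. Interpret $p$ by the set of histories consistent with $\sigma$. Only $m_E$ and $w_E$ need checking.

For $h\in[\![p]\!]$, the pair $(\sigma(h),\lambda b'.\,h\cdot(\sigma(h),b'))$ belongs to $[\![2\times(2\to p)]\!]$. So for $\psi\in[\![\neg(2\times(2\to p))]\!]$, one summand of $m_E\,h\,\psi$ lies in $\mathcal O$. Hence the sum does too.

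For odd $j$, the relation $\prec_j$ is well-founded on $[\![p]\!]$. An infinite descending chain would give a play consistent with $\sigma$ whose greatest recurring priority is $j$. By induction along $\prec_j$, we have $\mathsf Y_l(\Phi\,j)\,h\in[\![T(p)]\!]$ for all $h\in[\![p]\!]$ and all $l$. Hence $w_E\in[\![\mathsf N\to T(p)]\!]$.

If $n\notin\mathrm{Win}(\mathcal G)$, then Odd has a winning strategy, and the argument is symmetric. ∎

**Lemma 22.** *If $t':A_1\to B_1$ is a closed μLJ term with $t'\simeq t$, then $t'\,a(\mathcal G,n)\,b(\mathcal G,n)\notin\mathcal O$.*

*Proof.* Write $a,b$ for the two arguments, and suppose that $t'\,a\,b\in\mathcal O$. By confluence, this term reduces to some $C[\top]$. The reduction unfolds only constants $\mathsf Y_l$ with $l<L$, for some $L$. Substitute
$$\top\mapsto\mathsf{true},\qquad\oplus\mapsto\mathsf{or},\qquad\mathsf Y_l\mapsto\lambda f.\,f^{\max(L-l,0)}(\lambda h.\,\mathsf{leaf}\ \mathsf{false}),$$
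where $\mathsf{or}\,x\,y$ is "if $x$ then $\mathsf{true}$ else $y$". Mark the result of this substitution by a superscript $L$.

Each step of the reduction becomes a conversion, so $t'\,a^L\,b^L=C^L[\mathsf{true}]$. By confluence, $\mathsf{or}\,x\,y$ converts to a right injection only if both $x$ and $y$ do. Hence $t'\,a^L\,b^L\ne\mathsf{false}$.

The terms $a^L$ and $b^L$ are closed and well typed at $p=r=\mathsf N$ and $q=2$. Therefore $t'\,a^L\,b^L=t\,a^L\,b^L$. We reach a contradiction by showing that the latter is $\mathsf{false}$. Since there are no $k$-exits, it suffices to prove the following for these arguments.

*Claim. If $\varphi(h',h')=\mathsf{false}$ for all $j$-exits $h'$ of a history $h$, then $\mathsf{run}_j\,(h,h)\,\varphi=\mathsf{false}$.*

For $j=0$, the result is a disjunction of the four values of $\varphi$ at one-move extensions of $h$. These are $0$-exits.

Assume the claim for $j$, and let $\varphi$ be false on the $(j+1)$-exits of $h$. Put
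$$f_l=(\Phi^L\,j)^l(\lambda h.\,\mathsf{leaf}\ \mathsf{false}).$$
Let $\mathcal H$ be the set of histories obtained from $h$ by adding zero or more positions of priority at most $j$. We show by induction on $l$ that
$$h_1\in\mathcal H\ \text{ and }\ g\,h_1=f_l\,h_1\quad\Longrightarrow\quad\mathsf{loop}_i\,(\mathsf{node}\,g)\,(h_1,h_1)=\mathsf{false}.$$
By the claim for $j$, it suffices to evaluate the continuation in $\mathsf{loop}_i$ at $(h_2,h_2)$, where $h_2$ is a $j$-exit of $h_1$.

- If the last priority of $h_2$ exceeds $j$, then $h_2$ is a $(j+1)$-exit of $h$. The value is $\varphi(h_2,h_2)=\mathsf{false}$.
- Otherwise $h_2\in\mathcal H$ and $h_2\prec_jh_1$, and the value is $\mathsf{loop}_i\,(f_l\,h_1)\,(h_2,h_2)$. For $l=0$ this is $\mathsf{false}$. For $l>0$ we have $f_l\,h_1=\mathsf{node}\,g'$ with $g'\,h_2=f_{l-1}\,h_2$, and the induction hypothesis applies.

Taking $h_1=h$, $l=L$ and $g=f_L$ proves the claim for $j+1$. ∎

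### 5.4 The diagonal argument

**Theorem 23.** *The term $t:A_1\to B_1$ has no proof-relevant interpolant in μLJ. Thus μLJ has Craig interpolation, and even uniform interpolation, but not proof-relevant interpolation.*

*Proof.* Suppose that $(I,u,v)$ is an interpolant. Since $\mathrm{Voc}(I)\subseteq\{q\}$, the set $[\![I]\!]$ does not depend on the interpretations of $p$ and $r$. We first show that, for every game $\mathcal G$ and number $n$,
$$n\in\mathrm{Win}(\mathcal G)\iff u\,a(\mathcal G,n)\in[\![I]\!].\tag{$\dagger$}$$
The implication from left to right follows from Lemmas 21 and 3.

Conversely, suppose that $u\,a(\mathcal G,n)\in[\![I]\!]$ and $n\notin\mathrm{Win}(\mathcal G)$. By Lemma 21, $b(\mathcal G,n)\in[\![D(r)]\!]$ for some interpretation of $r$. Lemma 3 for $v$ then gives $v\,(u\,a(\mathcal G,n))\,b(\mathcal G,n)\in\mathcal O$. This contradicts Lemma 22.

Now enumerate as $(\mathcal G_n)$ all tuples consisting of a number and three primitive recursive definitions of the appropriate arities. The term $a(\mathcal G_n,n)$ makes sense whether or not $\mathcal G_n$ is a game, and it is primitive recursive in $n$.

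Apply Lemma 20 to $c_n=u\,a(\mathcal G_n,n)$. It gives a game, say $\mathcal G_d$, such that
$$d\in\mathrm{Win}(\mathcal G_d)\iff u\,a(\mathcal G_d,d)\notin[\![I]\!].$$
This contradicts $(\dagger)$. ∎

**Remark 24.** Each of $A_1$ and $B_1$ violates the relevant tameness condition at exactly one subformula, namely $T(p)$ or $T(r)$. By Corollary 14, no counterexample can have fewer violations.

The proof uses the typing of $u$ and $v$ only through Lemma 3. It therefore still applies if $u$ and $v$ may use the polymorphism of System F internally, as long as $I$ is a type of μLJ.

## 6 Conclusion

**Summary of the paper.** In μLJ, proof-relevant interpolation up to observational equivalence needs no condition on cuts. If either end of a proof is tame, the proof factors through a type that does not depend on it, and the factorisation is computed without normalisation.

This requires leaving the strictly positive types, already for System T. If both ends carry an inductive type that branches over a private atom, a factorisation may not exist at all, although a Craig interpolant does.

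**Future works.** Our positive theorem concerns explicit (co)iteration. We have not proved it for all valid circular proofs in the sense of [6]. That would require following their threads through the translation of Lemma 11.

We also do not know whether $v\circ u$ and $t$ can be made equal using only βη and the uniqueness laws for (co)iterators.

Finally, System F has proof-relevant interpolation for the trivial reason that it has quantifiers. It remains open whether some natural total calculus strictly between μLJ and System F has it too.

## A Appendix on Section 3

### A.1 Proof of Lemma 11

**Certificates.** We need four constructions.

**(K1)** If $\bar M_1\times\dots\times\bar M_n\vdash\bar M$, there is a closed term $K_{M_1}\to\dots\to K_{M_n}\to K_M$ that preserves validity at each world.

Given certificates with index sets $S_i$, it uses $S=\bigcup_iS_i$ and keeps one of the given codes for each $C\in S$. The product of the types $\forall_R(\Pi S_i\to\bar M_i)$ avoids $R$ and entails $\Pi S\to\bar M$. By Theorem 6 it entails $\forall_R(\Pi S\to\bar M)$, which supplies the remaining component.

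**(K2)** For public $M$, there is a closed term $M\to K_M$ whose results are valid at every world. It uses $S=\emptyset$ and $M\vdash\forall_R(1\to M)$.

**(K3)** For $\bar M\in\Sigma$, there is a closed term $U\to K_M$. It uses $S=\{\bar M\}$ and the provability of $\forall_R(\bar M\to\bar M)$. Its value at $c$ is valid at $\rho$ whenever $c$ denotes some $a:\bar M$ at $\rho$.

**(K4)** For public $M$, there is a closed term $E\to K_M\to1+M$ that returns a right injection on $e_\rho$ and any certificate valid at $\rho$.

It submits the tuple of the certificate to the $S$-component of the view. It then uses
$$\exists_R\Pi S\vdash\forall_R(\Pi S\to M)\to M.$$
This follows from Theorem 6, since the right-hand side avoids $R$ and is entailed by $\Pi S$. We call the resulting element of $M$ a *default*.

**Conventions.** For public $M$, let $\mathsf{wrap}\,y=\iota_2(\kappa,y)$, with $\kappa$ given by (K2). Let $\mathsf{force}\,z\,d$ be the payload of $z$, or $d$ if $z=\bot$. Thus $(y,a)\in[\![M]\!]$ implies $\mathsf{wrap}\,y\lhd_\rho a$ at every world. Conversely, $z\lhd_\rho a:M$ implies $(\mathsf{force}\,z\,d,a)\in[\![M]\!]$ for every $d$.

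We write $\lfloor z\rfloor$ for the payload of $z$. A term of starred type that needs a payload, a certificate or a default first tests whether it is available, and returns $\bot$ if it is not. Under the hypotheses of the lemma, these tests always succeed.

For a judgement $\Delta\vdash t:M$, the *current certificate* $\kappa:K_M$ is obtained by (K1) from the certificates of the variables in $\Delta$. The required entailment is the judgement itself, after substituting for the private recursion variables. Under the hypotheses of the lemma, $\kappa$ is valid at $\rho$.

We now define $t^*$ and prove its property by induction on the derivation. The substitutions $\vec z/\vec x$ and $\vec a/\vec x$ are left implicit.

**First-order rules and application.** Put $x^*=x$, $()^*=\mathsf{wrap}\,()$ and $(\mathsf{abort}\,s)^*=\bot$. In the last case the property holds vacuously: the induction hypothesis for $s$ would give a pair in the empty relation $[\![0]\!]$.

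The next clauses depend on whether the type being introduced or eliminated is private or public.

| $t$ | private | public |
|---|---|---|
| $(s_1,s_2)$ | $\iota_2(\kappa,(s_1^*,s_2^*))$ | $\mathsf{wrap}\,(\lfloor s_1^*\rfloor,\lfloor s_2^*\rfloor)$ |
| $\pi_is$ | $\pi_i\lfloor s^*\rfloor$ | $\mathsf{wrap}\,(\pi_i\lfloor s^*\rfloor)$ |
| $\iota_is$ | $\iota_2(\kappa,\iota_is^*)$ | $\mathsf{wrap}\,(\iota_i\lfloor s^*\rfloor)$ |
| $\mathsf{in}\,s$ | $\iota_2(\kappa,\mathsf{in}\,s^*)$ | $\mathsf{wrap}\,(\mathsf{in}\,\lfloor s^*\rfloor)$ |
| $\mathsf{out}\,s$ | $\mathsf{out}\,\lfloor s^*\rfloor$ | $\mathsf{wrap}\,(\mathsf{out}\,\lfloor s^*\rfloor)$ |
| $s_1\,s_2$ | $\lfloor s_1^*\rfloor\,e\,s_2^*$ | $\mathsf{wrap}\,(\lfloor s_1^*\rfloor\,\lfloor s_2^*\rfloor)$ |

For case analysis, put
$$\mathsf{case}(s;x.s_1;x.s_2)^*=\mathsf{case}(\lfloor s^*\rfloor;\ y.s_1^*[\hat y/x];\ y.s_2^*[\hat y/x]),$$
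where $\hat y=y$ if the sum is private, and $\hat y=\mathsf{wrap}\,y$ if it is public.

In each of these cases, the property follows from the induction hypothesis and one clause of a definition. For private types this is the clause of Definition 10, and for public types it is the clause of $[\![\cdot]\!]$. The cases $\mathsf{in}$ and $\mathsf{out}$ also use the substitution property stated after Definition 10.

**Abstraction.** For $\kappa:K_{C\to D}$ and $g:E\to C^*\to D^*$, define $\mathsf{abs}\,e\,\kappa\,g:(C\to D)^*$ as follows. If $C\to D$ is private, it is $\iota_2(\kappa,g)$. If $C\to D$ is public, obtain a default $d$ from $e$ and $\kappa$ by (K4), and return
$$\iota_2\bigl(\kappa,\ \lambda y.\,\mathsf{force}\,(g\,e\,(\mathsf{wrap}\,y))\,(d\,y)\bigr).$$
In both cases the following holds.

**(Abs)** Let $\kappa$ be valid at $\rho$. Suppose that $g\,e_{\rho'}\,z\lhd_{\rho'}h\,a:D$ whenever $\rho'\ge\rho$ and $z\lhd_{\rho'}a:C$. Then $\mathsf{abs}\,e_\rho\,\kappa\,g\lhd_\rho h:C\to D$.

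In the private case this is the definition. In the public case, apply the hypothesis at $\rho'=\rho$ to $z=\mathsf{wrap}\,y$, for $(y,a)\in[\![C]\!]$.

Put $(\lambda x.s)^*=\mathsf{abs}\,e\,\kappa\,(\lambda e\,x.\,s^*)$. The premise of (Abs) is the induction hypothesis at $\rho'$. It applies because the relations on the context are monotone.

**Iteration.** Let $t=\mathsf{it}(fx.s;t_0):M$, with $t_0:N=\mu X.F$. Let $\kappa':K_{X\to M}$ be obtained from the current certificate by (K1). Put
$$H=\lambda w.\,\mathsf{it}\bigl(g\,y.\ \lambda e.\ s^*[\hat f/f,\hat y/x];\ w\bigr),\qquad t^*=H\,\lfloor t_0^*\rfloor\,e.$$
Here $g:X\to E\to M^*$ and
$$\hat f=\mathsf{abs}\,e\,\kappa'\,(\lambda e'z.\ g\,\lfloor z\rfloor\,e'),$$
where the $e$ in $\hat f$ is the one bound in $H$. We take $\hat y=y$ if $N$ is private, and $\hat y=\mathsf{wrap}\,y$ if $N$ is public. In both cases $\hat y:F^*$ and $H:N^\circ\to E\to M^*$.

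Let $h=\lambda w.\mathsf{it}(fx.s;w)$, and define the monotone family
$$Q_{\rho'}=\{(w,a):\ H\,w\,e_{\rho''}\lhd_{\rho''}h\,a:M\ \text{ for all }\rho''\text{ extending both }\rho\text{ and }\rho'\}.$$
Interpret $X$ by this family if $N$ is private, and by the single relation $Q_\rho$ if $N$ is public. In either case, (Abs) gives
$$\hat f[H/g,e_{\rho''}/e]\lhd_{\rho''}h:X\to M\qquad\text{for all }\rho''\ge\rho.$$

In the private case, let $y\lhd_{\rho'}b:F$. In the public case, let $(y,b)\in[\![F]\!]$ and take $\rho'=\rho$. For any $\rho''$ extending $\rho$ and $\rho'$, we have $\hat y\lhd_{\rho''}b:F$. The induction hypothesis for $s$ gives
$$H\,(\mathsf{in}\,y)\,e_{\rho''}\ \lhd_{\rho''}\ s[h/f,b/x]=h\,(\mathsf{in}\,b).$$
So the interpretation of $X$ satisfies the closure condition for $N$, and contains the least solution. By the induction hypothesis for $t_0$, it follows that $(\lfloor t_0^*\rfloor,t_0)\in Q_\rho$. Taking $\rho''=\rho$ gives the property.

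**Coiteration.** Let $t=\mathsf{co}(fx.s;t_0):N=\nu X.F$, with $t_0:M$. Let $\kappa:K_N$ be the current certificate. Put
$$H=\lambda w.\,\mathsf{co}\bigl(g\,(e,x).\ s';\ w\bigr),\qquad t^*=\iota_2(\kappa,\,H(e,t_0^*)),$$
where $g:E\times M^*\to X$ and $s'$ is defined as follows.

We first need a certificate $\kappa_X:K_X$. If $N$ is private, take $\kappa_X=\kappa$, since $\bar X=\bar N$. If $N$ is public, apply (K2) to $g(e,x)$. Obtain $\kappa':K_{M\to X}$ from $\kappa_X$ by (K1), and put
$$\hat f=\mathsf{abs}\,e\,\kappa'\,\bigl(\lambda e'z.\ \iota_2(\kappa_X,g(e',z))\bigr).$$

- If $N$ is private, let $s'=s^*[\hat f/f]$, of type $F^*$.
- If $N$ is public, let $s'=\mathsf{force}\,(s^*[\hat f/f])\,d'$, of type $F$. To construct $d'$, first obtain a default $d:N$ from $\kappa$ by (K4), outside the coiteration. Then apply to $\mathsf{out}\,d$ the functorial action of $F$ on the constant function $N\to X$ with value $g(e,x)$.

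In both cases $H:E\times M^*\to N^\circ$. Let $h=\lambda w.\mathsf{co}(fx.s;w)$, and define the monotone family
$$Q_{\rho''}=\{(H(e_{\rho'},z),\,h\,a):\ \rho\le\rho'\le\rho''\text{ and }z\lhd_{\rho'}a:M\}.$$
Interpret $X$ by this family if $N$ is private, and by its union if $N$ is public.

Let $\rho'\ge\rho$ and $z\lhd_{\rho'}a:M$. Instantiate $g,e,x$ by $H,e_{\rho'},z$. By (Abs), $\hat f\lhd_{\rho'}h:M\to X$. The induction hypothesis for $s$ gives
$$s^*[\hat f/f]\ \lhd_{\rho'}\ s[h/f,a/x]=\mathsf{out}\,(h\,a):F.$$
In the private case the left-hand side is $\mathsf{out}\,(H(e_{\rho'},z))$, and the relation persists at every $\rho''\ge\rho'$. In the public case $\mathsf{out}\,(H(e_{\rho'},z))$ is the payload of the left-hand side.

Either way, the interpretation of $X$ satisfies the condition for $N$, and is contained in the greatest solution. By the induction hypothesis for $t_0$, we have $(H(e_\rho,t_0^*),h\,t_0)\in Q_\rho$. This gives the property. ∎

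### A.2 Proof of Lemma 12

The following facts are immediate from the clauses of $\mathsf{ev}$ and of $[\![\cdot]\!]$.

**(D1)** Denotation at $\rho$ persists at every $\rho'\ge\rho$. Let $(a',a)\in[\![C]\!]$. If entry $i$ of $\rho$ is $\langle C,a'\rangle$, then $\mathtt{Var}\,i$ denotes $a$ at $\rho$. If $C$ is public, then $\mathtt{Const}_C\,a'$ denotes $a$ at every world.

**(D2)** Let $\omega$ be an operation other than $\mathtt{Un}_i$. If each $c_j$ denotes $a_j$ at $\rho$, then $\omega(\vec c)$ denotes at $\rho$ the result of $\omega$ on $\vec a$.

**(D3)** Let $c$ denote $a:C_1+C_2$ at $\rho$, where the sum is private. By confluence, $a=\iota_ib$ for a unique $i$ and $b$. Then $\mathtt{Un}_i\,c$ denotes $b$ at $\rho$, and $\mathsf{ev}\,(\mathtt{Un}_{3-i}\,c)\,\rho=\bot$.

**Construction.** Give $B$ the sign $+$ for statement 1, and the sign $-$ for statement 2. Propagate signs to its parts, reversing them in the domains of arrows. By tameness, private μ-parts have sign $+$ and private ν-parts have sign $-$. By positivity, each occurrence of a recursion variable has the sign of its binder.

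We define ${\downarrow_G}:G^*\to U$ for parts of sign $+$, and ${\uparrow_G}:E\to U\to G^*$ for parts of sign $-$. These terms may use a variable $f_X:X\to U$ for each enclosing $\mu X$, and a variable $f_X:E\times U\to X$ for each enclosing $\nu X$.

Always ${\downarrow_G}\bot=\mathtt{Var}\,0$. For a public part $P$, put ${\downarrow_P}\,\iota_2(\kappa,y)=\mathtt{Const}_P\,y$. Put ${\uparrow_P}\,e\,c=\mathsf{wrap}\,y$ if the $P$-component of $e$ sends $c$ to $\iota_2y$, and $\bot$ otherwise.

For a private part $G$, the certificate of ${\uparrow_G}\,e\,c$ is obtained from $c$ by (K3). The rest is given by the following table, where the omitted subscripts are the corresponding components of $G$.

| $G$ | ${\downarrow_G}\,\iota_2(\kappa,y)$ | payload of ${\uparrow_G}\,e\,c$ |
|---|---|---|
| $r\in R$ | $y$ | $c$ |
| $X$ | $f_X\,y$ | $f_X(e,c)$ |
| $C_1\times C_2$ | $\mathtt{Pair}({\downarrow}\pi_1y,{\downarrow}\pi_2y)$ | $({\uparrow}e(\mathtt{Proj}_1c),\ {\uparrow}e(\mathtt{Proj}_2c))$ |
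| $C_1+C_2$ | $\mathtt{Inj}_i({\downarrow}z)$, where $y=\iota_iz$ | $\iota_i({\uparrow}e(\mathtt{Un}_ic))$ |
| $C\to D$ | $\mathtt{Lam}(\kappa,\ \lambda n\,e.\,{\downarrow}(y\,e\,({\uparrow}e(\mathtt{Var}\,n))))$ | $\lambda e'z.\ {\uparrow}e'(\mathtt{App}(c,{\downarrow}z))$ |
| $\mu X.F$ | $\mathsf{it}(f_X\,z.\ \mathtt{In}({\downarrow}z);\ y)$ | not needed |
| $\nu X.F$ | not needed | $\mathsf{co}(f_X\,(e,c).\ {\uparrow}e(\mathtt{Out}\,c);\ (e,c))$ |

In the right-hand entry for sums, $i=1$ if the $\{\bar C_1\}$-component of $e$ returns a right injection on $\mathtt{Un}_1c$. Otherwise $i=2$.

**Correctness.** Call a valuation, together with values for the variables $f_X$, *suitable* if the following hold at every world $\rho$.

- For a μ-variable $X$: if $(y,a)\in\xi(X)_\rho$, then $f_X\,y$ denotes $a:\bar X$ at $\rho$.
- For a ν-variable $X$: if $c$ denotes $a:\bar X$ at $\rho$, then $(f_X(e_\rho,c),a)\in\xi(X)_\rho$.

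We prove the following by induction on the part $G$, for all suitable data.

- If $G$ has sign $+$ and $z\lhd_\rho a:G$, then ${\downarrow_G}z$ denotes $a:\bar G$ at $\rho$.
- If $G$ has sign $-$ and $c$ denotes $a:\bar G$ at $\rho$, then ${\uparrow_G}\,e_\rho\,c\lhd_\rho a:G$.

In the second statement, the certificate is valid by (K2) or (K3), so only the payload needs checking.

Public parts follow from (D1) and the definition of $e_\rho$. Atoms of $R$ follow from Definition 10, and recursion variables from suitability. Products follow from (D2), and sums from (D2) and (D3).

*Arrow of sign $+$.* Let $\iota_2(\kappa,y)\lhd_\rho a:C\to D$, and let $\rho'\ge\rho$. Since $\kappa$ is valid, the code evaluates at $\rho'$ to some $\langle\bar G,a'\rangle$. Let $(b',b)\in[\![\bar C]\!]$. Let $n$ be the length of $\rho'$, and let $\rho''$ be $\rho'$ followed by $\langle\bar C,b'\rangle$.

By (D1), $\mathtt{Var}\,n$ denotes $b$ at $\rho''$. The induction hypothesis for $C$ and the assumption on $y$ give
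$$y\,e_{\rho''}\,({\uparrow}e_{\rho''}(\mathtt{Var}\,n))\ \lhd_{\rho''}\ a\,b:D.$$
By the induction hypothesis for $D$, the reification of this term denotes $a\,b$ at $\rho''$. Clause 4 of $\mathsf{ev}$ now gives $(a'\,b',a\,b)\in[\![\bar D]\!]$. Hence $(a',a)\in[\![\bar G]\!]$.

*Arrow of sign $-$.* Let $c$ denote $a$ at $\rho$, let $\rho'\ge\rho$, and let $z\lhd_{\rho'}b:C$. By the induction hypothesis, ${\downarrow}z$ denotes $b$ at $\rho'$. By (D1) and (D2), $\mathtt{App}(c,{\downarrow}z)$ denotes $a\,b$ at $\rho'$. The induction hypothesis for $D$ concludes.

*Least fixed point.* Let $f_X=\lambda y.\,\mathsf{it}(f_X\,z.\ \mathtt{In}({\downarrow}z);y)$, and interpret $X$ by
$$Q_\rho=\{(y,a):f_X\,y\text{ denotes }a:\bar G\text{ at }\rho\}.$$
These data are suitable. If $z\lhd_\rho b:F$, then $f_X(\mathsf{in}\,z)=\mathtt{In}({\downarrow}z)$ denotes $\mathsf{in}\,b$ at $\rho$, by the induction hypothesis and (D2). So $Q$ satisfies the closure condition of Definition 10. It therefore contains the least solution, as required.

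*Greatest fixed point.* Let $f_X=\lambda w.\,\mathsf{co}(f_X\,(e,c).\ {\uparrow}e(\mathtt{Out}\,c);w)$, and interpret $X$ by
$$Q_{\rho'}=\{(f_X(e_\rho,c),a):\ \rho\le\rho'\text{ and }c\text{ denotes }a:\bar G\text{ at }\rho\}.$$
These data are suitable. For such a pair, (D2) and the induction hypothesis give
$$\mathsf{out}\,(f_X(e_\rho,c))={\uparrow}e_\rho(\mathtt{Out}\,c)\ \lhd_\rho\ \mathsf{out}\,a:F.$$
By monotonicity this also holds at $\rho'$. So $Q$ is contained in the greatest solution, as required.

Taking $G=B$ proves the lemma. ∎
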